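\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\bbN}{\mathbb N}\newcommand{\bbR}{\mathbb R}\newcommand{\bbC}{\mathbb C}
\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}\newcommand{\cV}{\mathcal V}\newcommand{\cZ}{\mathcal Z}
\newcommand{\Om}{\Omega}\newcommand{\dOm}{{\partial\Omega}}
\newcommand{\eps}{\varepsilon}\newcommand{\ol}{\overline}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\allowdisplaybreaks\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[The exact range of the Jost--Pais formula]{The Exact Range of the Multi-Dimensional Jost--Pais Formula}
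\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gesztesy, Mitrea, and Zinchenko expressed the quotient of the Neumann and Dirichlet perturbation determinants of order $k$ for $-\Delta+V$ on $\Om\subset\bbR^n$ through Dirichlet-to-Neumann maps, assuming $V\in L^p(\Om)$ and $k\geq p>n/2$. We define the quotient by approximating $V$, and determine exactly when the formula holds. For every $k$ and every complex $V$ of relative form bound less than one, it holds if and only if a $k$-fold integral of $|V|$ against Green's functions is finite. Neither determinant need exist separately.

For Lipschitz domains with compact boundary we make the condition explicit. It follows that $k\geq p>n/2$ can be replaced by the independent conditions $k\geq n/2$ and $p\geq n/2$ ($p>1$ if $n=2$), and that no smaller order is possible. In the plane the formula holds with ordinary Fredholm determinants and no correction factor. We also find the optimal trace ideal exponent, $(n-1)p/(2p-1)$, of the boundary operator.
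\end{abstract}
\maketitle

\section{Introduction}\label{s1}

For an integrable potential on a half-line, Jost and Pais \cite{JP51} identified the Fredholm determinant of the Dirichlet Birman--Schwinger operator with the value $f(z,0)$ of the Jost solution. The Neumann determinant is $f'(z,0)/(iz^{1/2})$. The quotient of the two is therefore a quotient $m(z)/m_0(z)$ of Weyl--Titchmarsh functions, and in this form the identity has an analog in higher dimensions.

Let $H_V^D$ and $H_V^N$ be the Dirichlet and Neumann realizations of $-\Delta+V$ in $L^2(\Om)$, where $\Om\subset\bbR^n$, $n\geq2$. Let $M_V(z)$ be the Dirichlet-to-Neumann map of $-\Delta+V-z$, and put
\[
K_V^{D,N}(z)=\ol{e^{i\arg V}|V|^{1/2}\big(H_0^{D,N}-z\big)^{-1}|V|^{1/2}}.
\]
Extending \cite{GLMZ05}, Gesztesy, Mitrea, and Zinchenko proved the following.

\begin{theorem}[{\cite[Theorems 4.2 and 4.3]{GMZ07}}]\label{t1.1}
Let $\dOm$ be compact and nonempty, and let $\Om$ be of class $C^{1,r}$ with $r>1/2$, or convex, or Lipschitz with a uniform exterior ball condition. Let $V\in L^p(\Om)$, where $p>4/3$ if $n=2$ and $p>n/2$ if $n\geq3$. If $k\in\bbN$, $k\geq p$, and $z\notin\sigma(H_V^D)\cup\sigma(H_0^D)\cup\sigma(H_0^N)$, then $M_V(z)M_0(z)^{-1}-I\in\cB_p(L^2(\dOm))$ and
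\begin{equation}\label{1.1}
\frac{\det_k(I+K_V^N(z))}{\det_k(I+K_V^D(z))}
=\det{}_k\big(M_V(z)M_0(z)^{-1}\big)e^{\tr T_k(z)}
\end{equation}
for an explicit trace class operator $T_k(z)$.
\end{theorem}

The restriction $k\geq p$ ensures that the numerator and the denominator exist separately. It forces the order to grow when $V$ decays slowly, and it excludes potentials that do not decay. Divergences that arise away from the boundary should, however, cancel in the quotient. We shall find the exact condition under which the quotient exists, in the following setting.

\begin{hypothesis}\label{h1.2}
Let $n\geq2$, let $\Om\subsetneq\bbR^n$ be open and nonempty, and let $V\colon\Om\to\bbC$ be measurable. Assume that for some $E>0$ and $\kappa\in(0,1)$,
\[
\int_\Om|V||f|^2\,dx\leq\kappa\int_\Om\big(|\nabla f|^2+E|f|^2\big)\,dx,\qquad f\in H^1(\Om).
\]
\end{hypothesis}

The operators $H_V^{D,N}$ are then defined as form sums. Let $L_c^\infty(\Om)$ consist of the bounded functions vanishing outside a compact subset of $\Om$. For $W\in L^\infty_c(\Om)$ the difference $K_W^N(z)-K_W^D(z)$ is trace class (Lemma \ref{l4.1}). Thus, for every $k\in\bbN$, we can set
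\begin{equation}\label{1.2}
\cD_k(W,z)=\det\big((I+K_W^N)(I+K_W^D)^{-1}\big)
\exp\bigg(\sum_{m=1}^{k-1}\frac{(-1)^m}{m}\tr\big[(K_W^N)^m-(K_W^D)^m\big]\bigg).
\end{equation}
If $K_W^D\in\cB_k$, this is the quotient in \eqref{1.1}. To see it, approximate $K_W^D$ by finite rank operators while keeping $K_W^N-K_W^D$ fixed.

We call $V_i\in L_c^\infty(\Om)$ an \emph{approximating sequence} if $|V_i|\leq|V|$ and $V_i\to V$ a.e. It is \emph{stable at $z$} if the resolvents $(H_{V_i}^D-z)^{-1}$ exist and are uniformly bounded for large $i$. Stability is automatic for $\Re z\leq-E$. If $V$ is relatively form compact, as in Theorem \ref{t1.1}, it is automatic for all $z\notin\sigma(H_V^D)$ (Lemma \ref{l2.1}).

Let $G(x,y)$ and $F(x,y)$ be the nonnegative integral kernels of
\[
G=(H_0^N+E)^{-1},\qquad F=(H_0^N+E)^{-1}-(H_0^D+E)^{-1},
\]
and define
\begin{equation}\label{1.3}
\tau_k(V)=\int_{\Om^k}|V(x_1)|G(x_1,x_2)|V(x_2)|\cdots G(x_{k-1},x_k)|V(x_k)|F(x_k,x_1)\,dx_1\cdots dx_k.
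\end{equation}
In particular, $\tau_1(V)=\int_\Om|V(x)|F(x,x)\,dx$. Finally, let
\[
\cZ=\begin{cases}
\bbC\setminus\big(\sigma(H_V^D)\cup\sigma(H_0^D)\cup\sigma(H_0^N)\big)&\text{if $\dOm$ is compact},\\
\{z\,|\,\Re z<-E\}\cup\{-E\}&\text{otherwise}.
\end{cases}
\]
The maps $M_V(z)$ and $T_k(z)$ are defined in this generality in Section \ref{s2}. They act in a boundary space $\cN$, which can be identified with $H^{-1/2}(\dOm)$ for Lipschitz domains with compact boundary. Our principal result is the following.

\begin{theorem}\label{t1.3}
Assume Hypothesis \ref{h1.2} and let $k\in\bbN$. The following are equivalent:

$(i)$ $\tau_k(V)<\infty$.

$(ii)$ For every approximating sequence, $\cD_k(V_i,-E)$ has a finite nonzero limit.

\noindent If they hold and $z\in\cZ$, then $M_V(z)M_0(z)^{-1}-I\in\cB_k(\cN)$, $T_k(z)\in\cB_1(\cN)$, and
\begin{equation}\label{1.4}
\lim_{i\to\infty}\cD_k(V_i,z)=\det{}_k\big(M_V(z)M_0(z)^{-1}\big)e^{\tr T_k(z)}
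\end{equation}
for every approximating sequence that is stable at $z$. If $K_{|V|}^N(-E)\in\cB_k$, then $(i)$ holds and the limit is the quotient in \eqref{1.1}.
\end{theorem}

Put $\delta(x)=\dist(x,\dOm)$ and $\Om_\eps=\{x\in\Om\,|\,\delta(x)<\eps\}$. When $\dOm$ is compact, condition $(i)$ depends only on $V|_{\Om_\eps}$, for any $\eps>0$ (Corollary \ref{c3.4}). For Lipschitz domains it can be made explicit. Let $g(r)=r^{2-n}$ if $n\geq3$, and $g(r)=\ln(2+1/r)$ if $n=2$.

\begin{theorem}\label{t1.4}
Assume Hypothesis \ref{h1.2}, with $\Om$ Lipschitz and $\dOm$ compact.

$(i)$ One has $\tau_k(V)<\infty$ if and only if
\begin{equation}\label{1.5}
\int_{(\Om_1)^k}g\big(|x_k-x_1|+\delta(x_1)\big)\prod_{l=1}^{k-1}g(|x_l-x_{l+1}|)\prod_{l=1}^k|V(x_l)|\,dx_1\cdots dx_k<\infty.
\end{equation}

$(ii)$ Suppose that, for some $\eps>0$, $V\in L^{n/2}(\Om_\eps)$ if $n\geq3$, or $V\ln(2+|V|)\in L^1(\Om_\eps)$ if $n=2$. Then $\tau_k(V)<\infty$ for every $k\geq n/2$.

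$(iii)$ If $k<n/2$ and $|V|\geq c>0$ near some boundary point, then $\tau_k(V)=\infty$. If also $V\geq0$, then $M_V(-E)M_0(-E)^{-1}-I\notin\cB_k(\cN)$.
\end{theorem}

The trace ideal assertion of Theorem \ref{t1.1} also has a sharp form in its original space.

\begin{theorem}\label{t1.5}
Let $\Om$, $V$, $p<\infty$, and $z$ be as in Theorem \ref{t1.1}, and put $q=(n-1)p/(2p-1)$, so that $q<n/2$. Then
\[
M_V(z)M_0(z)^{-1}-I\in\cB_r(L^2(\dOm))\quad\text{for all }r>q.
\]
For $k\geq n/2$ the determinant on the right of \eqref{1.4} may be computed in $L^2(\dOm)$. For each such $n$ and $p$, the inclusion with $r=q$ fails for some $V\in L^p$ on the unit ball and some $z<0$.
\end{theorem}

These results improve Theorem \ref{t1.1} in four respects.

$(i)$ The condition on $V$ is necessary as well as sufficient, for each order.

$(ii)$ On Lipschitz domains with compact boundary, Sobolev's inequality gives Hypothesis \ref{h1.2} for $V\in L^p$, $n/2\leq p\leq\infty$, $p>1$. For each of these classes the least admissible order is exactly $\lceil n/2\rceil$. For instance, for a Coulomb potential outside an obstacle in $\bbR^3$, Theorem \ref{t1.1} requires $k\geq4$, whereas $k=2$ suffices. Bounded periodic potentials and small inverse-square singularities inside $\Om$ are also allowed, although their Birman--Schwinger operators need not be compact.

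$(iii)$ For $k=1$ neither a limit nor a correction factor is needed (Remark \ref{r4.2}): if $\tau_1(V)<\infty$, then
\begin{equation}\label{1.6}
\det\big((I+K_V^N(z))(I+K_V^D(z))^{-1}\big)=\det\big(M_V(z)M_0(z)^{-1}\big),\qquad z\in\cZ.
\end{equation}
For the planar domains in $(ii)$ this covers all $V\in L^p$, $1<p\leq\infty$.

$(iv)$ The trace ideal exponent $p$ is lowered to the optimal threshold $q$.

\smallskip
We do not consider boundary values on the essential spectrum.

Among later related work, \cite{GMZ10} treats nonlocal trace class interactions on bounded Lipschitz domains, and \cite{BC21} studies the product formula for $\det_k$ from which the exponential factor arises. Spectral shift functions are expressed through Dirichlet-to-Neumann maps in \cite{BGN18}. In \cite{CLS22}, modified determinants of boundary maps are constructed for pairs of elliptic operators, using $\cB_r(H^{-1/2}(\dOm))$ with $r>2(n-1)$. The limit $(n-1)/2$ of $q$ as $p\to\infty$ is the exponent found by Birman \cite{Bi62} for resolvent differences on smooth domains; see \cite{BR18} for the related harmonic Toeplitz operators. The form of \eqref{1.3} is suggested by the loop measure interpretation of determinants \cite{Du09,LJ11}, but we use no probability.

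The algebra behind \eqref{1.4} is that of \cite{GLMZ05,GMZ07}. The main new step is to show that the single condition $\tau_k(V)<\infty$ places the $j$th Born term of the boundary operator in $\cB_{k/j}$ for all $j\leq k$. For complex $V$ and $z$ this does not follow directly from kernel bounds, since pointwise domination controls $\cB_r$-norms, $r<\infty$, only for even integers $r$ (cf.\ \cite{Si81}).

We close with notation. Scalar products are linear in the second factor. We write $\cB$ for the bounded operators and $\cB_r$ for the Schatten--von Neumann ideals, with (quasi)norm $\|\cdot\|_r$; for operators, $\|\cdot\|_\infty$ is the operator norm. The space $H^1(\Om)$ consists of all $f\in L^2(\Om)$ with $\nabla f\in L^2(\Om)^n$. Standard facts on trace ideals and determinants are taken from \cite{GK69,Si05}. In particular, $S_iT\to ST$ in $\cB_r$ if $S_i\to S$ strongly and $T\in\cB_r$, $r<\infty$.

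\section{Boundary Value Problems and Dirichlet-to-Neumann Maps}\label{s2}

In this section we describe the boundary operators by the standard Schur complement construction. Hypothesis \ref{h1.2} is assumed from now on.

Let $\cV=H^1(\Om)$, with scalar product $(\nabla f,\nabla h)_{L^2}+E(f,h)_{L^2}$. Then
\[
\cV=H_0^1(\Om)\oplus\cN,\qquad\cN=\{h\in\cV\,|\,(-\Delta+E)h=0\}.
\]
Let $\Pi$ be the orthogonal projection onto $\cN$, let $\iota\colon\cV\to L^2(\Om)$ be the embedding, and define $J\colon\cV\to L^2(\Om)$ by $Jf=|V|^{1/2}f$. Thus $\|J\|_\infty^2\leq\kappa$. For $W=\phi|V|$ with $|\phi|\leq1$, the form of $-\Delta+W-z$ is represented in $\cV$ by
\[
L_W(z)=I-(z+E)\iota^*\iota+A_W,\qquad A_W=J^*\phi J.
\]
This operator is invertible precisely when $z\notin\sigma(H_W^N)$. Its compression to $H_0^1(\Om)$ is invertible precisely when $z\notin\sigma(H_W^D)$. Denote the inverse of the compression, extended by zero on $\cN$, by $R_W(z)$. The Neumann and Dirichlet resolvents are $\iota L_W(z)^{-1}\iota^*$ and $\iota R_W(z)\iota^*$.

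\begin{lemma}\label{l2.1}
Let $V_i$ be an approximating sequence and $z\notin\sigma(H_V^D)$. If $\Re z\leq-E$, or if $J$ is compact, then the sequence is stable at $z$. If it is stable at $z$, then $R_{V_i}(z)\to R_V(z)$ strongly.
\end{lemma}
\begin{proof}
For $\Re z\leq-E$ one has $\Re L_W(z)\geq1-\kappa$. Moreover, $A_{V_i}\to A_V$ strongly, and in norm if $J$ is compact. This proves the first claim. The identity
\[
R_W(z)=R_W(-E)+(z+E)R_W(-E)\iota^*\big[I+(z+E)(H_W^D-z)^{-1}\big]\iota R_W(-E)
\]
shows that $R_{V_i}(z)$ stays bounded along a stable sequence. Now use $R_{V_i}-R_V=R_{V_i}(A_V-A_{V_i})R_V$.
\end{proof}

The Poisson operator and the Dirichlet-to-Neumann map are
\[
P_W(z)=\big(I-R_W(z)L_W(z)\big)\big|_\cN,\qquad M_W(z)=-L_W(z)P_W(z)\in\cB(\cN).
\]
Indeed, $f=P_W(z)h$ solves $(-\Delta+W-z)f=0$ with $f-h\in H_0^1(\Om)$. If $\Om$ is Lipschitz with compact boundary, the Dirichlet trace identifies $\cN$ with $H^{1/2}(\dOm)$, and $-(h',M_W(z)h)_\cV$ is the weak Neumann trace of $f$ paired with the Dirichlet trace of $h'$. Hence $M_WM_0^{-1}$ is similar to the usual quotient of Dirichlet-to-Neumann maps in $H^{-1/2}(\dOm)$.

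Let $z\notin\sigma(H_W^D)\cup\sigma(H_0^D)\cup\sigma(H_0^N)$, and abbreviate $R=R_0(z)$, $P=P_0(z)$, and $\Lambda=-M_0(z)$. Block inversion gives
\begin{equation}\label{2.1}
L_0(z)^{-1}-R=P\Lambda^{-1}P_0(\ol z)^*.
\end{equation}
Pairing $L_W(z)P_W(z)h$ with $P_0(\ol z)h'$ gives $M_0(z)-M_W(z)=P_0(\ol z)^*A_WP_W(z)$. The resolvent identity gives
\begin{equation}\label{2.2}
(I+RA_W)^{-1}=I-R_WA_W,\quad(I+RA_W)^{-1}R=R_W,\quad(I+RA_W)^{-1}P=P_W.
\end{equation}
Consequently, for fixed $k\in\bbN$,
\begin{equation}\label{2.3}
X:=M_W(z)M_0(z)^{-1}-I=P_0(\ol z)^*A_W(I+RA_W)^{-1}P\Lambda^{-1}=X_1+\dots+X_k,
\end{equation}
where the Born terms and the remainder are
\begin{align*}
X_j&=P_0(\ol z)^*A_W(-RA_W)^{j-1}P\Lambda^{-1},\qquad1\leq j<k,\\
X_k&=P_0(\ol z)^*A_W(-RA_W)^{k-1}(I+RA_W)^{-1}P\Lambda^{-1}.
\end{align*}
We define
\begin{equation}\label{2.4}
T_k(W,z)=\sum_{r=1}^{k-1}\frac{(-1)^{r+1}}r\sum_{\substack{1\leq j_1,\dots,j_r\leq k\\ j_1+\dots+j_r\geq k}}X_{j_1}\cdots X_{j_r},\qquad T_k(z)=T_k(V,z).
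\end{equation}
Thus $T_1=0$, and $T_2=X_2$ is the operator found in \cite{GMZ07}.

At $z=-E$ one has $R=I-\Pi$, $P=I|_\cN$, and $\Lambda=I$. Hence, for $W=V\geq0$,
\begin{equation}\label{2.5}
X=\Pi J^*\big(I+K_V^D(-E)\big)^{-1}J\big|_\cN\geq\tfrac12\Pi J^*J\big|_\cN.
\end{equation}

\section{Trace Ideal Properties of Iterated Poisson Operators}\label{s3}

We first record two consequences of positivity, then show that the region away from the boundary contributes only Hilbert--Schmidt operators, and finally prove the main estimate, Lemma \ref{l3.5}.

For bounded operators in $L^2(\Om)$, write $S\preceq T$ if $|Sf|\leq T|f|$ a.e.\ for all $f$. This relation is preserved under sums, products, adjoints, and weak limits. On every open set (see \cite[Chs.\ 2 and 4]{Ou05}),
\begin{equation}\label{3.1}
0\preceq e^{-tH_0^D}\preceq e^{-tH_0^N},\qquad t>0,
\end{equation}
and the Dirichlet heat kernel is bounded by the heat kernel of $\bbR^n$.

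By \eqref{2.1}, $F=\iota\Pi\iota^*$. Thus $F(x,y)=\sum_le_l(x)e_l(y)$ for a real orthonormal basis $\{e_l\}$ of $\cN$; this is the kernel function of Bergman and Schiffer \cite{BS53}. It is smooth by interior regularity, and $0\leq F(x,y)\leq G(x,y)$ by \eqref{3.1}. Set
\[
K=JJ^*,\qquad K_\partial=J\Pi J^*.
\]
Their kernels are $G$ and $F$, multiplied on both sides by $|V|^{1/2}$.

Fix indicator functions $\theta_i\uparrow1$ a.e.\ of relatively compact subsets of $\Om$ on which $V$ is bounded. Then $\theta_iK_\partial\theta_i$ is trace class. For bounded $\psi_l\geq0$, let $\tau[\psi_1,\dots,\psi_k]$ be the integral \eqref{1.3} with the extra factor $\prod_l\psi_l(x_l)$. Expanding $F$ in the basis $\{e_l\}$, and using dominated and then monotone convergence, gives
\begin{equation}\label{3.2}
\tr\big(\psi_1K\psi_2\cdots K\psi_k\,\theta_iK_\partial\theta_i\big)=\tau[\theta_i\psi_1,\psi_2,\dots,\theta_i\psi_k]\uparrow\tau[\psi_1,\dots,\psi_k].
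\end{equation}
In particular, $\tau_k(\theta_iV)=\tr\big((\theta_iK\theta_i)^{k-1}\theta_iK_\partial\theta_i\big)$. Since $0\leq K_\partial\leq K\leq\kappa$, we obtain
\begin{equation}\label{3.3}
\tau_{k+1}(V)\leq\kappa\,\tau_k(V),\qquad\tau_k(V)\leq\|K\|_k^k.
\end{equation}

\begin{lemma}\label{l3.1}
Let $S\preceq T$ and $T\in\cB_1$. If $S\geq0$ or $S\in\cB_1$, then $S\in\cB_1$ and $|\tr S|\leq\tr T$.
\end{lemma}
\begin{proof}
Take finite rank projections $\pi_m\uparrow I$, each with range spanned by indicator functions of disjoint sets. Then $|\tr\pi_mS\pi_m|\leq\tr\pi_mT\pi_m$. Let $m\to\infty$.
\end{proof}

\begin{lemma}\label{l3.2}
Let $\Gamma\in\cB(\cN,L^2(\Om))$ and $S\in\cB(L^2(\Om))$ satisfy $\Gamma\Gamma^*\preceq c_1K_\partial$ and $S^*S\preceq c_2\psi_1K\psi_2\cdots K\psi_k$. Then $\|S\Gamma\|_2^2\leq c_1c_2\,\tau[\psi_1,\dots,\psi_k]$.
\end{lemma}
\begin{proof}
By Lemma \ref{l3.1}, $\theta_i\Gamma\Gamma^*\theta_i\in\cB_1$. The same lemma and \eqref{3.2} give the stated bound for $\|S\theta_i\Gamma\|_2^2=\tr(S^*S\theta_i\Gamma\Gamma^*\theta_i)$. Fatou's lemma finishes the proof.
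\end{proof}

A function of $\phi$, where $|\phi|\leq1$, will be called \emph{continuous in $\phi$} if it is sequentially continuous with respect to a.e.\ convergence. Let $\cC$ be the set of $\chi\in C^\infty(\bbR^n)$ such that $\operatorname{supp}\chi\subset\Om$ and $\nabla\chi$ has compact support.

\begin{lemma}\label{l3.3}
Let $\dOm$ be compact, $z\notin\sigma(H_0^D)$, and $W=\phi|V|$. Suppose $U_m\in\cB(\cN,\cV)$, $U_{-1}=0$, and
\[
(-\Delta-z)U_mh=WU_{m-1}h\ \text{ in }\Om,\qquad h\in\cN,\ m\geq0.
\]
Then $\chi U_m\in\cB_2(\cN,\cV)$ for all $\chi\in\cC$. For the choice $U_m=(RA_W)^mP$, the operator $\chi U_m$ is continuous in $\phi$ in the $\cB_2$-norm.
\end{lemma}
\begin{proof}
First let $\chi\in C_0^\infty(\Om)$, and choose $\chi'\in C_0^\infty(\Om)$ equal to one near its support. In $H^{-1}(\bbR^n)$,
\[
(1-\Delta)\chi U_m=W\chi U_{m-1}+\big((z+1)\chi-[\Delta,\chi]\big)\chi'U_m.
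\]
The embedding of $L^2$-functions supported in a fixed compact set into $H^{-1}(\bbR^n)$ belongs to $\cB_{n+1}$. Hence $\chi U_m=S\phi J\chi U_{m-1}+S'\chi'U_m$, with $S$ bounded and $S'\in\cB_{n+1}(\cV)$. Iterating this finitely many times gives
\begin{equation}\label{3.4}
\chi U_m=\sum_lS_l\,\phi J\chi_lU_{m-1}+S''U_m.
\end{equation}
Here the sum is finite, $\chi_l\in\cC$, the $S_l$ are bounded, and $S''\in\cB_2(\cV)$. None of these depends on $\phi$.

If $\chi\in\cC$ has unbounded support, then $\Om$ contains the exterior of a ball, so $z\notin[0,\infty)$. Using the resolvent in $\bbR^n$,
\[
\chi U_m=(-\Delta-z)^{-1}\big(W\chi U_{m-1}-[\Delta,\chi]\chi'U_m\big),
\]
where $\chi'\in C_0^\infty(\Om)$ equals one near $\operatorname{supp}\nabla\chi$. Thus \eqref{3.4} holds again. Both claims follow from \eqref{3.4} by induction on $m$. For the second, note that $U_m^*$ is strongly continuous in $\phi$.
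\end{proof}

\begin{corollary}\label{c3.4}
If $\dOm$ is compact and $\eps>0$, then $\tau_k(V)<\infty$ if and only if $\tau_k(1_{\Om_\eps}V)<\infty$.
\end{corollary}
\begin{proof}
Let $\psi=1_{\Om\setminus\Om_\eps}$. Apply Lemma \ref{l3.3} with $z=-E$, $W=|V|$, $U_m=(J^*J)^m|_\cN$, and $\chi=1$ on $\Om\setminus\Om_\eps$. It gives $\psi K^mJ\Pi\in\cB_2$ for all $m\geq0$. Thus $\psi K^{k-l}K_\partial K^{l-1}\psi\in\cB_1$ for $1\leq l\leq k$. By Lemma \ref{l3.1}, its trace bounds $\tr(K^{l-1}\psi K^{k-l}\theta_iK_\partial\theta_i)$ for every $i$. By \eqref{3.2}, the part of \eqref{1.3} with $x_l\notin\Om_\eps$ is therefore finite.
\end{proof}

For $W=\phi|V|$ we now define
\[
Y_{2m+1}(\phi,z)=J(RA_W)^mP,\qquad Y_{2m+2}(\phi,z)=A_W(RA_W)^mP,\qquad m\geq0.
\]
Thus $Y_j$ contains exactly $j$ factors equal to $J$ or $J^*$.

\begin{lemma}\label{l3.5}
Suppose $\tau_k(V)<\infty$. Assume either that $z=-E$ or $\Re z<-E$, or else that $\dOm$ is compact and $z\notin\sigma(H_0^D)$. Then, for $1\leq j\leq k$, the operator $Y_j(\phi,z)$ belongs to $\cB_{2k/j}$ and is continuous in $\phi$ in that norm.
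\end{lemma}
\begin{proof}
Write $H=H_0^D$. Put $t_*=\infty$ in the first case and $t_*=1$ in the second. Define
\[
R^\flat=\big(I-e^{-t_*(H-z)}\big)R,\qquad P^\flat=\big(I+(z+E)R^\flat\iota^*\iota\big)\big|_\cN.
\]
When $t_*=\infty$, these are $R$ and $P$.

\emph{Step 1: Pointwise bounds.} We claim that
\begin{equation}\label{3.5}
JR^\flat J^*\preceq CK,\qquad(JP^\flat)(JP^\flat)^*\preceq CK_\partial.
\end{equation}
By \eqref{3.1}, $G^\flat:=\iota R^\flat\iota^*=\int_0^{t_*}e^{-t(H-z)}dt\preceq CG$. Also, for $f\geq0$,
\[
e^{-t(H+E)}Ff\leq\int_t^\infty e^{-sE}\big(e^{-sH_0^N}-e^{-sH}\big)f\,ds\leq Ff.
\]
Therefore the self-adjoint operator $D=I+|z+E|\int_0^{t_*}e^{-t(H-\Re z)}dt$ satisfies $DF\preceq CF$. It follows that
\[
(\iota P^\flat)(\iota P^\flat)^*=\big(I+(z+E)G^\flat\big)F\big(I+(z+E)G^\flat\big)^*\preceq DFD\preceq C^2F.
\]
Multiply both bounds on each side by $\theta_i|V|^{1/2}$ and let $i\to\infty$. This gives \eqref{3.5}.

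\emph{Step 2: Interpolation.} For functions $|\phi_m|\leq2$, let
\[
Y_1^\flat=JP^\flat,\qquad Y_{2m}^\flat=J^*\phi_mY_{2m-1}^\flat,\qquad Y_{2m+1}^\flat=JR^\flat Y_{2m}^\flat.
\]
Write $Y_j^\flat=J_jY'$, where $J_j=J$ for odd $j$ and $J_j=J^*$ for even $j$. Then $Y'$ is a bounded operator times $Y_{j-1}^\flat$, or $Y'=P^\flat$ if $j=1$. Put $N=k-j+1$, so that
\[
\frac j{2k}=\Big(1-\frac1N\Big)\frac{j-1}{2k}+\frac1N\cdot\frac12.
\]
The three lines theorem for trace ideals \cite[Sect.\ III.13]{GK69}, applied to $\zeta\mapsto|J_j|^{N\zeta}Y'$, yields
\begin{equation}\label{3.6}
\|Y_j^\flat\|_{2k/j}\leq\|Y'\|_{2k/(j-1)}^{1-1/N}\,\big\||J_j|^NY'\big\|_2^{1/N}.
\end{equation}
With $K^\flat=JR^\flat J^*$, the Hilbert--Schmidt norm here equals $\|SJP^\flat\|_2$, where
\[
S=\begin{cases}
K^{(N-1)/2}K^\flat\phi_m\cdots K^\flat\phi_1,&j=2m+1,\\
K^{N/2}\phi_mK^\flat\phi_{m-1}\cdots K^\flat\phi_1,&j=2m.
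\end{cases}
\]
In both cases $S^*S$ contains exactly $k-1$ factors $K$, $K^\flat$, or $(K^\flat)^*$. By \eqref{3.5} and Lemma \ref{l3.2},
\[
\big\||J_j|^NY'\big\|_2^2\leq C\tau[\psi_1,\dots,\psi_k],
\]
where each $\psi_l$ is $1$ or one of $|\phi_1|,\dots,|\phi_m|$, and each of the latter occurs.

Induction in \eqref{3.6} now bounds $\|Y_j^\flat\|_{2k/j}$ uniformly. By dominated convergence in \eqref{1.3}, this norm tends to zero when one of $\phi_1,\dots,\phi_m$ tends to zero a.e., uniformly in the others. Since $Y_j^\flat$ is multilinear, setting all $\phi_l=\phi$ gives an operator that is continuous in $\phi$. This proves the lemma when $t_*=\infty$.

\emph{Step 3: Large times.} Let $t_*=1$. Telescoping shows that $Y_j-Y_j^\flat$ is a finite sum of terms $Se^{-H}\iota U$. Here $S$ is bounded and strongly continuous in $\phi$, the operator $e^{-H}$ is regarded as a bounded map from $L^2(\Om)$ to $\cV$, and
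\[
U=P_0(z)-P_0(-E)\quad\text{or}\quad U=(RA_W)^mP,\ m\geq1.
\]
Choose $\chi\in\cC$ such that $(1-\chi)1_\Om$ has bounded support. The Gaussian bound gives $e^{-H/2}(1-\chi)\in\cB_2(L^2(\Om))$, and so $e^{-H}(1-\chi)\in\cB_2(L^2(\Om),\cV)$. The operator $\chi U$ is covered by Lemma \ref{l3.3}, and $U^*$ is strongly continuous in $\phi$. Hence each term belongs to $\cB_2\subset\cB_{2k/j}$ and is continuous in $\phi$.
\end{proof}

\section{A Necessary and Sufficient Condition for the Jost--Pais Formula}\label{s4}

We begin with potentials supported inside $\Om$. As in \cite{GLMZ05,GMZ07}, the passage to the boundary rests on $\det(I+ab)=\det(I+ba)$.

\begin{lemma}\label{l4.1}
Let $W\in L_c^\infty(\Om)$, $|W|\leq|V|$, and $z\notin\sigma(H_W^D)\cup\sigma(H_0^D)\cup\sigma(H_0^N)$. Then $K_W^N(z)-K_W^D(z)\in\cB_1$ and, for every $k\in\bbN$,
\[
\cD_k(W,z)=\det{}_k\big(M_W(z)M_0(z)^{-1}\big)e^{\tr T_k(W,z)}.
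\]
\end{lemma}
\begin{proof}
By \eqref{2.1}, $K_W^N-K_W^D=ab$, where
\[
a=e^{i\arg W}|W|^{1/2}\iota P\Lambda^{-1},\qquad b=\big(|W|^{1/2}\iota P_0(\ol z)\big)^*.
\]
By interior regularity, point evaluations on solutions of the Helmholtz equation are locally uniformly bounded. Hence $a,b\in\cB_2$. For $t=1$ and for small $t$,
\begin{equation}\label{4.1}
\det\big((I+tK_W^N)(I+tK_W^D)^{-1}\big)=\det(I+X(t)),\quad X(t)=tb(I+tK_W^D)^{-1}a.
\end{equation}
Here $X(1)=X$ and $X(t)=\sum_{j<k}t^jX_j+O(t^k)$ in $\cB_1$. Comparing Taylor coefficients of the logarithms in \eqref{4.1} gives, for $m<k$,
\[
\frac{(-1)^{m+1}}m\tr\big[(K_W^N)^m-(K_W^D)^m\big]=\sum_{r=1}^m\frac{(-1)^{r+1}}r\sum_{j_1+\dots+j_r=m}\tr(X_{j_1}\cdots X_{j_r}).
\]
Insert this in \eqref{1.2}, together with
\[
\det(I+X)=\det{}_k(I+X)\exp\bigg(\sum_{r=1}^{k-1}\frac{(-1)^{r+1}}r\tr\big[(X_1+\dots+X_k)^r\big]\bigg).
\]
The products with $j_1+\dots+j_r<k$ cancel, and the remaining ones form \eqref{2.4}.
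\end{proof}

\begin{proof}[Proof of Theorem \ref{t1.3}]
\emph{Sufficiency.} Assume $(i)$ and let $z\in\cZ$. By \eqref{2.2},
\[
X_j=(-1)^{j-1}Y_j(\ol\phi,\ol z)^*\,C_j\,Y_j(\phi,z)\Lambda^{-1},\qquad1\leq j\leq k.
\]
For $j<k$, the middle factor $C_j$ is $\phi$ if $j$ is odd and $R$ if $j$ is even. The factor $C_k$ is $\phi-\phi JR_WJ^*\phi$ if $k$ is odd and $R_W$ if $k$ is even.

Lemma \ref{l3.5} gives $X_j\in\cB_{k/j}$ for $W=V$. Hence $X\in\cB_k$, and $T_k(z)\in\cB_1$ by H\"older's inequality. Along a stable approximating sequence the $C_j$ converge strongly by Lemma \ref{l2.1}, where we take $\phi=0$ on $\{V=0\}$. So the $X_j$ converge in $\cB_{k/j}$, again by Lemma \ref{l3.5}. Passing to the limit in Lemma \ref{l4.1} proves \eqref{1.4}. At $z=-E$ the operator $L_V(z)$ is invertible, hence so is its Schur complement $-M_V(z)$. The limit is then nonzero, which proves $(ii)$.

If $K=K_{|V|}^N(-E)\in\cB_k$, then $(i)$ follows from \eqref{3.3}. In this case $J\in\cB_{2k}$, so $K_{V_i}^{D,N}(z)\to K_V^{D,N}(z)$ in $\cB_k$. The limit is thus the quotient in \eqref{1.1}.

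\emph{Necessity.} Suppose $\tau_k(V)=\infty$, so that $t_i:=\tau_k(\theta_iV)\to\infty$. Fix $\rho\in(1,1/\kappa)$, and put $K_s=K-(1-s)K_\partial$ for $0\leq s\leq1$. Then $0\leq K_s\leq\kappa$ and $sK\preceq K_s\preceq K$. For $|\phi|\leq\rho\theta_i$, define
\begin{equation}\label{4.2}
\Phi_i(\phi)=\sum_{m=k}^\infty(-1)^{m+1}\int_0^1\tr\big((\phi K_s)^{m-1}\phi\,\theta_iK_\partial\theta_i\big)\,ds.
\end{equation}
By Lemma \ref{l3.1}, \eqref{3.2}, and \eqref{3.3}, the $m$th term has modulus at most $\rho^m\tau_m(\theta_iV)\leq\rho^m\kappa^{m-k}t_i$. Thus
\begin{equation}\label{4.3}
|\Phi_i(\phi)|\leq\rho^k(1-\rho\kappa)^{-1}t_i.
\end{equation}
For $W=\phi|V|$ and $z=-E$, cyclicity of the trace shows that the $m$th integral in \eqref{4.2} equals $m^{-1}\tr[(K_W^N)^m-(K_W^D)^m]$. Both operators have norm less than one, so $\cD_k(W,-E)=e^{\Phi_i(\phi)}$.

For $\phi=\theta_i$ we can sum the series. With $S_s=\theta_iK_s\theta_i$,
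\begin{equation}\label{4.4}
\begin{split}
(-1)^{k-1}\Phi_i(\theta_i)&=\int_0^1\tr\big(S_s^{k-1}(I+S_s)^{-1}\theta_iK_\partial\theta_i\big)\,ds\\
&\geq\frac12\int_0^1\tr\big(S_s^{k-1}\theta_iK_\partial\theta_i\big)\,ds\geq\frac{t_i}{2k}.
\end{split}
\end{equation}
The first inequality uses $0\leq S_s\leq I$. The second uses $sK\preceq K_s$ and Lemma \ref{l3.1}.

Now consider the analytic functions
\[
f_i(\zeta)=t_i^{-1}\Phi_i\big(\theta_i[(1-\zeta)e^{i\arg V}+\zeta]\big)
\]
on the ellipse $|1-\zeta|+|\zeta|<\rho$, which contains $[0,1]$. By \eqref{4.3} and Montel's theorem, a subsequence converges to an analytic function $f$. By \eqref{4.4}, $\Re f(1)\neq0$. Since $\Re f$ is real analytic near $[0,1]$, there are $\zeta_m\in(0,1)$ with $\zeta_m\to0$ and $\Re f(\zeta_m)\neq0$. Choose $i_m\uparrow\infty$ so that $t_{i_m}|\Re f_{i_m}(\zeta_m)|\geq m$. Then
\[
V_m=\theta_{i_m}\big((1-\zeta_m)V+\zeta_m|V|\big)
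\]
is an approximating sequence with $\big|\ln|\cD_k(V_m,-E)|\big|\geq m$. Thus $(ii)$ fails.
\end{proof}

\begin{remark}\label{r4.2}
$(i)$ If $V\geq0$ and $\tau_k(V)=\infty$, plain truncation already diverges. By \eqref{4.4}, $\cD_k(\theta_iV,-E)$ tends to $\infty$ for odd $k$ and to $0$ for even $k$.

$(ii)$ If $\tau_1(V)<\infty$, Lemma \ref{l3.5} shows that $a,b\in\cB_2$ also for $W=V$. Then \eqref{4.1} at $t=1$ is \eqref{1.6}.

$(iii)$ If $\dOm$ is compact, finiteness of $\tau_k(V)$ does not depend on the choice of $E$ in Hypothesis \ref{h1.2}. To see this, apply sufficiency for one choice and necessity for the other.

$(iv)$ For noncompact boundaries some restriction on $z$ is unavoidable. On $\Om=\{x_n>0\}$, reflection gives $F(x,x)\asymp x_n^{(1-n)/2}e^{-2\sqrt E\,x_n}$ for $x_n>1$. Let $V=1/10$ on $\{x_n>1,\ |x'|^{n-1}<e^{x_n}\}$ and $V=0$ elsewhere. Then $\tau_1(V)$ is finite for $E=1$ and infinite for $E=1/9$. So \eqref{1.4} with $k=1$ holds at $z=-1$ and fails at $z=-1/9$.
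\end{remark}

\section{Lipschitz Domains and $L^p$-Potentials}\label{s5}

In this section $\Om$ is Lipschitz with compact boundary. We use the standard short-time bounds for the Neumann heat kernel (see \cite{BH91}, \cite{GS11}, and \cite[Ch.\ 6]{Ou05}). There are $c,C,t_0>0$ such that, for $0<t\leq t_0$,
\[
e^{-tH_0^N}(x,y)\leq Ct^{-n/2}e^{-c|x-y|^2/t},\qquad e^{-tH_0^N}(x,y)\geq ct^{-n/2}\ \text{ if }|x-y|^2\leq t.
\]
By the semigroup property, the kernel is uniformly bounded for $t\geq t_0$.

\begin{lemma}\label{l5.1}
For $x,y\in\Om_1$,
\[
G(x,y)\leq Cg(|x-y|),\qquad F(x,y)\leq Cg\big(|x-y|+\delta(x)\big).
\]
Each inequality can be reversed, with another positive constant, when the argument of $g$ is sufficiently small.
\end{lemma}
\begin{proof}
The claims for $G$ follow, on $\Om_2$, by integrating the heat kernel bounds. If $|x-y|\geq\delta(x)/2$, the upper bound for $F$ follows from $F\leq G$. The maximum principle for $F(x,\cdot)$ extends it to the ball $B(x,\delta(x)/2)$.

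For the lower bound, let $r=|x-y|+\delta(x)$ be small. On $\Om\cap B(x,3\delta(x))$ we have $G(\cdot,y)\geq2\mu$, with $\mu=cg(r)$. The Dirichlet Green's function tends to zero at $\dOm$, so $F(\cdot,y)>\mu$ near the part of $\dOm$ in this ball. Therefore $\min\{F(\cdot,y),\mu\}$, extended by $\mu$ outside $\Om$, is a nonnegative supersolution of $-\Delta+E$ in the ball. The complement of $\Om$ occupies a fixed proportion of $B(x,2\delta(x))$. The mean value inequality now gives $F(x,y)\geq c'\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1.4}]
$(i)$ Lemma \ref{l5.1} and Corollary \ref{c3.4} show that \eqref{1.5} implies $\tau_k(V)<\infty$. Conversely, the factors $g$ in \eqref{1.5} are bounded by $C(F+1)$ and $C(G+1)$, respectively. Expand the product. One term is at most $C\tau_k(V)$. Since $F\leq G$, each other term is bounded by a product of numbers $(v_1,K^mv_1)_{L^2}$, where $v_1=1_{\Om_1}|V|^{1/2}$. These are finite, because Hypothesis \ref{h1.2}, tested with a function equal to one on $\Om_1$, gives $v_1\in L^2(\Om)$.

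$(ii)$ By Corollary \ref{c3.4} we may replace $V$ by $w=1_{\Om_\eps}|V|$, extended by zero to $\bbR^n$. For $n=2$, the inequality $ab\leq a\ln(1+a)+e^b$ gives
\[
\tfrac12w\,g(\delta)\leq w\ln(1+w)+(2+1/\delta)^{1/2}\in L^1(\Om_1).
\]
Thus $\tau_1(w)<\infty$, and \eqref{3.3} covers all $k$.

Let $n\geq3$, so that $k\geq2$. For a dyadic cube $Q$ of side $\ell$, put $c_Q=\ell/(\ell+\dist(Q,\dOm))$. To points $x_1,\dots,x_k$ of diameter $d>0$, assign the dyadic cube $Q\ni x_1$ with $\ell/2<d\leq\ell$. All the points lie in $3Q$, and
\[
g\big(|x_k-x_1|+\delta(x_1)\big)\leq c_Q|x_k-x_1|^{2-n}.
\]
At least one of the $k$ cyclically consecutive distances is $\geq d/k$. Bounding the corresponding factor by $C\ell^{2-n}$ and relabeling, we bound the integral in \eqref{1.5} by $C\sum_Qc_QI_Q$, where
\[
I_Q=\ell^{2-n}\int_{(3Q)^k}\prod_{l=1}^{k-1}|x_l-x_{l+1}|^{2-n}\prod_{l=1}^kw(x_l)\,dx_1\cdots dx_k.
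\]
Choose $\beta<2/n<1/r<1$, with $\beta$ and $1/r$ so close to $2/n$ that $k/r-(k-1)\beta\leq1$. By Young's inequality, on a fixed cube the kernel $|x-y|^{2-n}$ maps $L^a$ to $L^b$ when $1/a-1/b=\beta$. Alternate this with H\"older's inequality, and rescale. Writing $\langle\cdot\rangle$ for averages, we get
\[
I_Q\leq Ca_Q^k,\qquad a_Q=\ell^2\langle w^r\rangle_{3Q}^{1/r}\leq C\|w\|_{L^{n/2}}.
\]
Since $k\geq n/2$, it follows that
\begin{equation}\label{5.1}
I_Q\leq C_w\,a_Q^{n/2}\leq C_w'|Q|\,\langle\mathcal M(w^r)\rangle_Q^{s},\qquad s=n/(2r)>1,
\end{equation}
where $\mathcal M$ is the Hardy--Littlewood maximal operator.

For $x\in Q$ one has $c_Q\leq C(\ell/\delta(x))^{1/2}$. As $\dOm$ is a compact Lipschitz surface, $\int_{Q_0}\delta^{-1/2}dx\leq C\ell_0^{n-1/2}$ for every dyadic cube $Q_0$ of side $\ell_0$. Summing over dyadic $\ell\leq\ell_0$ gives
\[
\sum_{Q\subset Q_0}c_Q|Q|\leq C|Q_0|.
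\]
The dyadic Carleson embedding theorem, the maximal theorem, and \eqref{5.1} now yield $\sum_Qc_QI_Q\leq C_w''\int w^{n/2}dx<\infty$.

$(iii)$ Here $n\geq3$ and $2k-n\leq-1$. In \eqref{1.3}, replace each $G$ by the smaller kernel $F$. Restrict $x_1$ to a small ball $B$ about the given boundary point, and $x_2,\dots,x_k$ to $B(x_1,\delta(x_1)/2)$. By Lemma \ref{l5.1},
\[
\tau_k(V)\geq\lim_{i\to\infty}\tr\big[(\theta_iK_\partial\theta_i)^k\big]\geq c\int_{\Om\cap B}\delta^{2k-n}dx=\infty.
\]
In particular, $K_\partial=J\Pi J^*\notin\cB_k$. The last claim follows from \eqref{2.5}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1.5}]
Let $\gamma_D$ and $\gamma_N$ be the Dirichlet and Neumann traces, and set
\[
\Gamma_1=\big[\gamma_D(H_0^N-\ol z)^{-1}\big]^*,\qquad\Gamma_2=\big[\gamma_N(H_0^D-z)^{-1}\big]^*.
\]
We use two facts from \cite{GMZ07}. By Lemmas 2.2 and 2.4 there, $\Gamma_l\in\cB(L^2(\dOm),H^s(\Om))$ for $s<s_l$, where $s_1=3/2$ and $s_2=1/2$. By Theorem 4.3 and the proof of Theorem 4.2 there,
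\[
M_V(z)M_0(z)^{-1}-I=(w_2\Gamma_2)^*S\,w_1\Gamma_1\quad\text{in }L^2(\dOm).
\]
Here $S\in\cB(L^2(\Om))$ and $w_l\in L^{p_l}(\Om)$, with $1/p_1+1/p_2=1/p$ and $p_l>\max\{2,n/s_l\}$.

The ranges of $\Gamma_1$ and $\Gamma_2$ consist of solutions of the Helmholtz equation at $z$ and $\ol z$, respectively. Choose $n/p_l<t<s<s_l$. Multiplication by $w_l$ belongs to $\cB_{p_l}(H^t(\Om),L^2(\Om))$, by extension to $\bbR^n$ and \cite[Theorem 4.1]{Si05}. Combine this with Lemma \ref{lA.1}, and let $t\downarrow n/p_l$ and $s\uparrow s_l$. We obtain $w_l\Gamma_l\in\cB_{r_l}$ whenever
\[
\frac1{r_l}<\frac1{p_l}+\frac{s_l-n/p_l}{n-1}=\frac{s_l-1/p_l}{n-1}.
\]
The two right-hand sides add up to $1/q$. This proves the inclusion.

The operator $M_VM_0^{-1}-I$ is compact in $H^{-1/2}(\dOm)$ and in its dense, continuously embedded subspace $L^2(\dOm)$. Its Riesz projections at nonzero points have finite rank and agree on that subspace. Hence its nonzero eigenvalues and their algebraic multiplicities are the same in both spaces, and so are its modified determinants.

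For sharpness, let $\Om$ be the unit ball and $V=\delta^{-1/p}[\ln(2/\delta)]^{-1/q}$. Then $V\in L^p(\Om)$, because $p>q$. Take $z=-E$ with $E$ as in Hypothesis \ref{h1.2}. The space $\cN$ has an orthogonal basis of functions $f_m(|x|)\mathcal Y(x/|x|)$, where $\mathcal Y$ is a normalized spherical harmonic of degree $m$. The Bessel series gives $f_m(r)=r^m(1+O(1/m))$ and $f_m'(1)=m+O(1)$. So the squared $\cV$-norm of such a function is $f_m(1)f_m'(1)\asymp m$.

The operator $\Pi J^*J|_\cN$ is diagonal in this basis. Integration over $1/(2m)<\delta<1/m$ shows that, for large $m$, its eigenvalue of degree $m$ is at least $cm^{1/p-2}(\ln m)^{-1/q}$. The multiplicity is $\asymp m^{n-2}$, and $q(2-1/p)=n-1$. The sum of the $q$th powers of the eigenvalues is therefore at least $c\sum_m(m\ln m)^{-1}=\infty$. By \eqref{2.5}, the same is true for $M_VM_0^{-1}-I$. Weyl's inequality then excludes membership in $\cB_q(L^2(\dOm))$.
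\end{proof}

\appendix
\section{Embeddings of Spaces of Helmholtz Solutions}

This appendix proves the estimate used for Theorem \ref{t1.5}.

\begin{lemma}\label{lA.1}
Let $\Om$ be Lipschitz with compact boundary, $z\notin\sigma(H_0^D)$, and $0\leq t<s\leq2$. The embedding of $\{h\in H^s(\Om)\,|\,(-\Delta-z)h=0\}$ into $H^t(\Om)$ belongs to $\cB_r$ for every $r>(n-1)/(s-t)$.
\end{lemma}
\begin{proof}
Fix an extension operator that is bounded on all the Sobolev spaces involved \cite{Ry99}. Let $\eps>0$ be small, and let $h$ be a solution with $\|h\|_{H^s}=1$. We impose two families of continuous linear conditions on $h$.

First, on each of the $O(\eps^{1-n})$ cubes of an $\eps$-grid that meet $\Om_{2\eps}$, require the extension of $h$ to be orthogonal to affine functions. The error of piecewise affine projection is $O(\eps^s)$ from $H^s(\bbR^n)$ to $L^2(\bbR^n)$, by interpolation between $s=0$ and $s=2$. Thus $\|h\|_{L^2(\Om_{2\eps})}\leq C\eps^s$.

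Second, cover the layer $\{x\in\Om\,|\,\eps\leq\delta(x)\leq2\eps\}$ by $O(\eps^{1-n})$ balls $B(y,c\eps)$ centered in it, and require $h$ to vanish to order $N$ at their centers. For a small fixed $c$, the interior analyticity estimates give
\[
\|h\|_{L^2(B(y,c\eps))}\leq C2^{-N}\|h\|_{L^2(B(y,\eps))}.
\]
A choice $N=O(\ln(1/\eps))$ makes the $L^2$-norm of $h$ on the layer at most $\eps^4$.

Let $\chi$ be smooth, zero on $\Om_\eps$, and one on $\Om\setminus\Om_{2\eps}$, with $|\partial^\alpha\chi|\leq C\eps^{-|\alpha|}$ for $|\alpha|\leq2$. Then $\chi h\in H_0^1(\Om)$, and
\[
(-\Delta-z)(\chi h)=h\Delta\chi-2\operatorname{div}(h\nabla\chi)
\]
has $H^{-1}$-norm $O(\eps^2)$. Since $z\notin\sigma(H_0^D)$, we get $\|\chi h\|_{L^2}\leq C\eps^2$. Altogether $\|h\|_{L^2}\leq C\eps^s$, and interpolation gives $\|h\|_{H^t}\leq C\eps^{s-t}$.

This bound holds on a subspace of codimension $O(\eps^{1-n}\ln^n(1/\eps))$. The min-max principle for singular values completes the proof.
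\end{proof}

\end{document}
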